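\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Generalized Ricci solitons on spin groups]{Parallel symmetries and the classification of cohomogeneity one generalized Ricci solitons on spin groups}
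\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that for every $n\ge3$ the groups $Spin(n+1)$ and the products $Spin(n)\times S^n$ carry an infinite sequence of steady generalized Ricci solitons invariant under $Spin(n)\times Spin(n)$. On each manifold the solitons have the same torsion class and uniformly bounded geometry, and their diameters tend to infinity. The first one is the flat Cartan structure, and all others are inhomogeneous. For $n\ge5$ there are no other invariant solitons. The existence statement extends to sphere bundles over a large class of homogeneous spaces.

The classification rests on a Bochner type theorem: on any compact steady generalized Ricci soliton, a Killing field whose contraction with the torsion is exact is a sum of two vector fields, each parallel for one of the two torsion connections. As a consequence, a compact $Spin(7)$--manifold with closed torsion and a semisimple symmetry group of cohomogeneity at most one has Ricci flat torsion connection.
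\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g$ be a Riemannian metric, $T$ a closed 3-form and $\nabla^\pm$ the metric connections with torsion $\pm T$. We write $\nabla=\nabla^+$ and denote its Ricci tensor by $Ric$. A triple $(g,T,f)$, with $f$ a function, is a \emph{steady generalized gradient Ricci soliton} if
\begin{equation}\label{sol}
Ric+\nabla df=0.
\end{equation}
We call it simply a \emph{soliton}. Solitons are the self-similar steady solutions of the generalized Ricci flow \cite{GFS}, and \eqref{sol} is the equation of motion of the common sector of string theory. Ivanov and Petkov \cite{IP} proved that a compact $Spin(7)$--manifold with closed non-zero torsion is a soliton and has a $\nabla$-parallel vector field preserving the structure; see \cite{GJS,KS} for related geometries. Their examples are Lie groups, and they asked whether there are others. This leads to two general questions. How many compact solitons are there besides the Lie groups? How are their symmetries related to parallel vector fields?

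In low dimensions one expects very few solitons. Streets found a one-parameter family on $S^3$ \cite{St1}, which conjecturally accounts for all compact solitons with $T\ne0$ in dimensions three and four \cite{St2}. In higher dimensions there are homogeneous examples, due to Podest\`a and Raffero \cite{PR1,PR2} and to Lauret and Will \cite{LW}. Inhomogeneous compact examples have been obtained from Hermitian geometry \cite{ALL,ALLR,PR4}. Cohomogeneity one methods have also produced complete non-compact solutions \cite{PR3,WC,FGF,FF}.

In this paper we solve the soliton equation completely for the standard cohomogeneity one action on a spin group. Let $Spin(n)\times Spin(n)$ act on $Spin(n+1)$ by $(a,b)\cdot p=apb^{-1}$, and on $Spin(n)\times S^n$ by $(a,b)\cdot(p,z)=(apb^{-1},bz)$, where $S^n\subset\R^n\oplus\R$. Let $\lambda$ denote the Perelman energy, recalled in \eqref{lambda}.

\begin{thrm}\label{main}
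Let $n\ge3$. For every integer $j\ge1$ there is a $Spin(n)\times Spin(n)$-invariant soliton $\Sigma_j=(g_j,T_j,f_j)$, defined on $Spin(n+1)$ for odd $j$ and on $Spin(n)\times S^n$ for even $j$, with the following properties.
\begin{itemize}
\item[a)] $\Sigma_1$ is a biinvariant metric with its Cartan 3-form. The class $[T_j]$ depends only on the parity of $j$.
\item[b)] For $j\ge2$ the potential $f_j$ and the Riemannian scalar curvature are not constant. The holonomy algebra of $\nabla$ is $\so(n)$, acting on $\R^n$ plus a trivial summand. In particular $\nabla$ preserves no spinor and no almost complex structure.
\item[c)] The curvature, the torsion and their covariant derivatives of each order are bounded uniformly in $j$, and the injectivity radii are bounded below. The diameters tend to infinity. The energies $\lambda_j$ decrease strictly to $\frac16(n-1)(n-2)(n+3)$.
\end{itemize}
If $n\ge5$, then every $Spin(n)\times Spin(n)$-invariant soliton on either manifold is equal to exactly one $\Sigma_j$, up to an equivariant diffeomorphism, scaling, the sign of $T$ and an additive constant in $f$.
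\end{thrm}

Thus the set of solitons can be non-compact, and the energy can take infinitely many values on it, even when the manifold, the torsion class and a cohomogeneity one action are all fixed. The existence part holds much more generally.

\begin{thrm}\label{bundles}
Let $G_\pm$ be compact connected Lie groups with biinvariant metrics and $G=G_+\times G_-$. Let $K\subset G$ be a closed connected subgroup such that $|a_+|=|a_-|$ for all $(a_+,a_-)$ in its Lie algebra $\fk$. Let $\rho:K\to SO(n)$ be a surjective homomorphism, $n\ge3$. If $n=4$, assume that the metric on the ideal $\so(4)\subset\fk$ is a multiple of the Killing form.

Then the sphere bundle $G\times_KS^n$ carries an infinite sequence of $G$-invariant solitons with non-constant potentials. They have the same torsion class and uniformly bounded geometry. Their diameters tend to infinity and their energies decrease strictly to a positive limit.
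\end{thrm}

\begin{cor}\label{groups}
For every non-abelian compact connected Lie group $H$, the manifold $H\times S^3$ carries such a sequence of solitons.
\end{cor}

Bochner's theorem says that Killing fields on a compact Ricci flat manifold are parallel. The uniqueness in Theorem~\ref{main} comes from the following extension, valid in all dimensions. It shows that parallel fields, such as the one found in \cite{IP}, account for all symmetries up to an abelian quotient.

\begin{thrm}\label{killing}
Let $(M,g,T,f)$ be a compact soliton and $X$ a Killing field such that $X\lrcorner T$ is exact. Then $X=X_++X_-$ with $\nabla^\pm X_\pm=0$.

The semisimple part of the Lie algebra of vector fields preserving $g$ and $T$ is a direct sum of ideals $\fs_+\oplus\fs_-$, where $\fs_\pm$ consists of $\nabla^\pm$-parallel fields.
\end{thrm}

\begin{cor}\label{rigid}
Suppose that a compact semisimple group acts on a compact soliton with cohomogeneity at most one, preserving $g$ and $T$. Then $Ric=0$ in each of the following cases:
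\begin{itemize}
\item[a)] $\dim M\le5$;
\item[b)] $\dim M=8$ and $\nabla$ is the torsion connection of a $Spin(7)$--structure.
\end{itemize}
\end{cor}

So the solitons $\Sigma_j$ on $S^3\times S^3$, which correspond to $n=3$, have the smallest possible dimension for this kind of symmetry. We do not obtain new $Spin(7)$--structures, and part b) shows that this kind of symmetry cannot give any with non-constant potential. Nor do we settle the conjecture in dimensions three and four.

\begin{rmrk}
The metric on our singular orbits goes back to Guadagnini, Martellini and Mintchev \cite{GMM}; see also \cite{PR2,LW}. The principal orbits carry current--current couplings of two group manifolds, as in \cite{GS}. The idea of obtaining infinitely many solutions from oscillations around a special solution is familiar from the Einstein--Yang--Mills equations \cite{BM,VS} and from B\"ohm's Einstein metrics \cite{Bo}. In our case a comparison argument also gives uniqueness for each number of oscillations. Theorem~\ref{killing} is a geometric form of the principle that conserved currents of a compact unitary conformal field theory split into left and right moving parts \cite{Af}.
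\end{rmrk}

\begin{conv}
Manifolds are connected. Vectors and 1-forms are identified by the metric. Indices refer to an orthonormal frame and repeated indices are summed. We put $T^2_{ij}=T_{iab}T_{jab}$, $\|T\|^2=T_{abc}T_{abc}$ and $\Delta f=\operatorname{tr}\nabla^gdf$, where $\nabla^g$ is the Levi-Civita connection. For a 2-form $\omega$ we put $(\omega\lrcorner T)_k=\frac12\omega_{ij}T_{ijk}$.
\end{conv}

\section{Preliminaries}

\subsection{The two torsion connections and their parallel fields}
The connections are given by $g(\nabla^\pm_XY,Z)=g(\nabla^g_XY,Z)\pm\frac12T(X,Y,Z)$. The curvature of $\nabla$ is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $Ric(X,Y)=g(R(e_i,X)Y,e_i)$. A \emph{symmetry} is a vector field $X$ with $\mathbb L_Xg=\mathbb L_XT=0$. Let $\mathcal P_\pm$ be the space of $\nabla^\pm$-parallel vector fields.

\begin{lemma}\label{par}
Let $dT=0$.
\begin{itemize}
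\item[a)] $X\in\mathcal P_\pm$ if and only if $X$ is Killing and $dX=\pm X\lrcorner T$. Such a field is a symmetry.
\item[b)] If $V,V'\in\mathcal P_+$ and $W,W'\in\mathcal P_-$, then
\[
[V,V']=-T(V,V')\in\mathcal P_+,\qquad [W,W']=T(W,W')\in\mathcal P_-,\qquad [V,W]=0.
\]
\item[c)] For a symmetry $X$ let $\Lambda_X$ be the skew-symmetric endomorphism $\nabla_X-\mathbb L_X$ of $TM$. For symmetries $X,X'$ and any vector $Y$,
\begin{equation}\label{nom}
R(Y,X)=\nabla_Y\Lambda_X,\qquad R(X,X')=[\Lambda_X,\Lambda_{X'}]+\Lambda_{[X,X']}.
\end{equation}
If $V\in\mathcal P_+$, then $\Lambda_V=T(V,\cdot)$ and $R(\cdot,\cdot)V=0$. If $W\in\mathcal P_-$, then $\Lambda_W=0$ and $R(\cdot,W)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from $\nabla^\pm_iX_j=\nabla^g_iX_j\mp\frac12T_{ijk}X_k$ and Cartan's formula. The first two brackets in b) come from the definition of torsion. They are parallel because symmetries preserve $\nabla^\pm$. The third bracket vanishes because $[X,Y]=\nabla^+_XY-\nabla^-_YX$ for all $X,Y$.

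The same identity gives $\Lambda_XY=\nabla^-_YX=\nabla_YX+T(X,Y)$, which yields $\Lambda_V$ and $\Lambda_W$. Since $[\mathbb L_X,\nabla_Y]=\nabla_{[X,Y]}$, we have $[\nabla_Y,\Lambda_X]=R(Y,X)$. Finally, $\nabla_X\Lambda_{X'}=[\Lambda_X,\Lambda_{X'}]+\mathbb L_X\Lambda_{X'}$ and $\mathbb L_X\Lambda_{X'}=\Lambda_{[X,X']}$.
\end{proof}

\subsection{Solitons and their energy}
Put $\delta_f=\delta+\grad f\lrcorner$, the adjoint of $d$ for the measure $e^{-f}vol$. We have $Ric=Ric^g-\frac14T^2-\frac12\delta T$, so the symmetric and skew-symmetric parts of \eqref{sol} are
\begin{equation}\label{sol2}
Ric^g+\nabla^gdf=\tfrac14T^2,\qquad \delta_fT=0.
\end{equation}
On a soliton the function
\begin{equation}\label{lambda}
\lambda=Scal^g-\tfrac1{12}\|T\|^2+2\Delta f-|df|^2=\tfrac16\|T\|^2+\Delta f-|df|^2
\end{equation}
is constant \cite[Chapters 4 and 6]{GFS}. If $M$ is compact, $\lambda$ is the lowest eigenvalue of $-4\Delta+Scal^g-\frac1{12}\|T\|^2$, and \eqref{lambda} shows that it is the mean value of $\frac16\|T\|^2$ for the measure $e^{-f}vol$.

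We note two facts about compact solitons. First, every symmetry $X$ satisfies $Xf=0$. Indeed, $\nabla^gd(Xf)=0$ by \eqref{sol2}, so $Xf$ is constant, and it vanishes at a maximum of $f$. Second, if $Scal^g$ is constant then so is $f$. Indeed, \eqref{lambda} gives $Scal^g-\frac32\lambda=\frac32|df|^2-\frac52\Delta f$. Evaluating at the extrema of $f$ shows that this constant is zero, and integration gives $df=0$.

\section{Killing fields on compact solitons}

\subsection{Proof of Theorem~\ref{killing}}
For a 1-form $\alpha$ we have
\[
|\nabla^\pm\alpha|^2=|\nabla^g\alpha|^2\mp\la d\alpha\lrcorner T,\alpha\ra+\tfrac14T^2(\alpha,\alpha).
\]
By \eqref{sol2} the last term is the Bakry--\'Emery Ricci curvature of $\alpha$. The weighted Bochner formula therefore gives
\begin{equation}\label{boch}
\int_M|\nabla^\pm\alpha|^2e^{-f}vol=\int_M\Big(\la\delta_fd\alpha\mp d\alpha\lrcorner T,\alpha\ra+(\delta_f\alpha)^2\Big)e^{-f}vol.
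\end{equation}

The field $X$ is a symmetry, so $Xf=0$ and $\delta_fX=0$. Write $X\lrcorner T=d\beta$. After adding an exact form to $\beta$ we may assume $\delta_f\beta=0$. Since $X$ is Killing and commutes with $\grad f$, the first equation in \eqref{sol2} yields
\[
\delta_fdX=2(Ric^g+\nabla^gdf)(X)=\tfrac12T^2(X)=d\beta\lrcorner T.
\]
The second equation in \eqref{sol2} yields
\[
(\delta_fd\beta)_k=-\nabla^g_j(X_iT_{ijk})+f_jX_iT_{ijk}=\nabla^g_iX_j\,T_{ijk}=(dX\lrcorner T)_k.
\]
Hence the forms $X_\pm=\frac12(X\pm\beta)$ satisfy $\delta_fX_\pm=0$ and $\delta_fdX_\pm=\pm dX_\pm\lrcorner T$. By \eqref{boch}, $\nabla^\pm X_\pm=0$.

For two symmetries $X,Y$ the form $[X,Y]\lrcorner T=\mathbb L_X(Y\lrcorner T)$ is exact. So the semisimple part $\fs$ of the compact Lie algebra of symmetries lies in $\mathcal P_++\mathcal P_-$. By Lemma~\ref{par}, $\mathcal P_+$ and $\mathcal P_-$ are commuting subalgebras. Their derived algebras $\fs_\pm$ are semisimple and commute, and $\fs=[\fs,\fs]=\fs_+\oplus\fs_-$. \qed

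\subsection{Proof of Corollary~\ref{rigid}}
The algebra $\fs=\fs_+\oplus\fs_-$ has an orbit of codimension at most one. If it acts transitively, then $f$ is constant and $Ric=0$. A non-zero parallel field has no zeros. So if $\dim\fs_+$ or $\dim\fs_-$ is at least $\dim M-1$, then $R=0$ by Lemma~\ref{par}~c). This settles $\dim M\le4$. In case b) we also have $R=0$ when $\dim\fs_+=6$, since $\mathfrak{spin}(7)$ contains no element of rank two.

The remaining possibilities are $\fs_+=\fs_-=\su(2)$ in dimension five, and $\fs_+=\su(2)$, $\fs_-=\su(2)\oplus\su(2)$ in dimension eight. In both, $\dim\fs=\dim M+1$, so some isotropy algebra has dimension at most two. It projects injectively into $\fs_+=\su(2)$, which has no two-dimensional subalgebra. Hence the action is transitive. \qed

\section{Invariant metrics with closed torsion}

We work in the setting of Theorem~\ref{bundles} and put $m=n-1\ge2$. We have an orthogonal sum of ideals $\fk=\so(n)\oplus\ker\rho_*$. We identify $\fk$ with its isometric images in $\fg_+$ and $\fg_-$, and rescale so that $\la a,b\ra=-\frac12\operatorname{tr}ab$ on $\so(n)$. Fix a unit vector $e\in\R^n$ and let $L\subset K$ be its stabilizer. Then
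\[
\fg_\pm=\fl\oplus\fp\oplus\fq_\pm,\qquad \fp=\{ve^t-ev^t:v\perp e\},\qquad \fq_\pm=\fk^\perp .
\]
The map $a\mapsto ae$ is an isometry from $\fp$ onto $e^\perp$. Moreover $[\fp,\fp]\subset\fl$ and $[\fk,\fq_\pm]\subset\fq_\pm$.

\subsection{The metric and the torsion}
Let $\psi:(0,\ell)\to(0,\pi)$ be smooth and $x=\cos\psi$. Let $M_x:\fg_-\to\fg_+$ be the identity on $\fl$, multiplication by $x$ on $\fp$ and zero on $\fq_-$. Let $\omega_\pm$ be the left-invariant Maurer--Cartan forms of $G_\pm$, and let $C_\pm(a,b,c)=\la a,[b,c]\ra$ be the Cartan 3-forms. On $G\times(0,\ell)$ define
\begin{equation}\label{ans}
\begin{split}
g&=dt^2+|\omega_+|^2+|\omega_-|^2-2\la\omega_+,M_x\omega_-\ra,\\
T&=C_+-C_-+dB,\qquad B=\la\omega_+\wedge M_x\omega_-\ra .
\end{split}
\end{equation}
Here $B(Y,Z)=\la\omega_+(Y),M_x\omega_-(Z)\ra-\la\omega_+(Z),M_x\omega_-(Y)\ra$. Let $V_a$ and $W_b$ be the vector fields generated by the left action of $a\in\fg_+$ and $b\in\fg_-$. Note that $[V_a,V_c]=-V_{[a,c]}$ and $[W_b,W_d]=-W_{[b,d]}$.

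\begin{lemma}\label{desc}
The formulas \eqref{ans} define a $G$-invariant Riemannian metric and a $G$-invariant closed 3-form on $G/L\times(0,\ell)$. They satisfy $\nabla^+V_a=0$ and $\nabla^-W_b=0$.
\end{lemma}

\begin{proof}
The tensors $g,B,T$ are invariant under $G$ on the left and $L$ on the right. Since $|x|<1$, the form $g$ is non-negative and its kernel is the diagonal $\fl$. For the left-invariant field of $z\in\fl$ we have $z\lrcorner C_\pm=-d\la z,\omega_\pm\ra$ and $z\lrcorner dB=-d(z\lrcorner B)=d\la z,\omega_+\ra-d\la z,\omega_-\ra$. Hence $z\lrcorner T=0$, and $T$ descends.

Put $\xi=\omega_+(V_a)$. From $d\xi=-[\omega_+,\xi]$ and the Maurer--Cartan equation we get $d\la\xi,\omega_+\ra=V_a\lrcorner C_+$. Also $V_a\lrcorner dB=-d\la\xi,M_x\omega_-\ra$. The 1-form dual to $V_a$ is $\la\xi,\omega_+\ra-\la\xi,M_x\omega_-\ra$, so its differential is $V_a\lrcorner T$. In the same way $dW_b=-W_b\lrcorner T$. Now apply Lemma~\ref{par}~a).
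\end{proof}

The map $(hL,t)\mapsto[h,te]$ identifies $G/L\times(0,\ell)$ with a punctured neighbourhood of the zero section of $G\times_K\R^n$.

\begin{lemma}\label{smooth}
Suppose that $\psi$ extends to a smooth odd function near $t=0$ with $\psi'(0)=1$. Then $g$ and $T$ extend smoothly over the zero section, and their values there do not depend on $\psi$. For two such functions $\psi$, the difference of the forms $B$ descends and extends smoothly over the zero section.
\end{lemma}

\begin{proof}
Setting $x=1$ in \eqref{ans} and omitting $dt^2$ gives a metric $g_0$ and a closed 3-form $T_0$ on $G/K$, by the argument of Lemma~\ref{desc}. Let $\alpha_\pm$ be the $\so(n)$-components of $\omega_\pm$. The $\R^n$-valued forms $D_\pm z=dz+\alpha_\pm z$ on $G\times\R^n$ are $K$-equivariant and vanish on the $K$-orbits. On $z=te$ they restrict to $e\,dt+t\alpha_\pm e$. Put $t=|z|$ and $\chi=2(1-x)/t^2$. Then
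\[
g=g_0+\chi\la D_+z,D_-z\ra+\frac{1-\chi}{t^2}\la z,dz\ra^2,\qquad
T=T_0-\frac12d\big(\chi\la D_+z\wedge D_-z\ra\big),
\]
and $B$ differs from its value for $x=1$ by $-\frac12\chi\la D_+z\wedge D_-z\ra$. The function $\chi$ is smooth and even, with $\chi(0)=1$. All the assertions follow.
\end{proof}

\subsection{The curvature and the Ricci tensor}

\begin{prop}\label{ode}
The pair \eqref{ans} and a function $f(t)$ form a soliton if and only if
\begin{equation}\label{sys}
\psi''-f'\psi'=(m-1)(1-\psi'^2)\cot\psi,\qquad f''=m\psi''\cot\psi .
\end{equation}
\end{prop}

\begin{proof}
We compute along the geodesic $\gamma(t)=(L,t)$, with unit tangent $N=\partial_t$. There $g(V_a,W_b)=-\la a,M_xb\ra$. By Lemma~\ref{par}~b) and \eqref{ans},
\begin{equation}\label{tor}
T(V_a,V_c)=V_{[a,c]},\qquad T(W_b,W_d)=-W_{[b,d]},\qquad T(N,V_a,W_b)=x'\la a_\fp,b_\fp\ra .
\end{equation}
The tangent space is an orthogonal sum $\mathcal V\oplus\mathcal Q\oplus E$. Here $\mathcal V$ is spanned by all $V_a$, $\mathcal Q$ is spanned by the $W_c$ with $c\in\fq_-$, and $E$ is spanned by $N$ and the vectors
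\[
Y_b=\frac{W_b+xV_b}{\sin\psi},\qquad b\in\fp .
\]
We identify $E$ isometrically with $\R^n$ by $N\mapsto e$ and $Y_b\mapsto be$.

The frame $N,Y_b$ is parallel along $\gamma$. Indeed, $\nabla_NW_b=T(N,W_b)$, which vanishes for $b\in\fq_-$ by \eqref{tor}. So $\mathcal V$, $\mathcal Q$ and $N$ are parallel along $\gamma$. The form $g(\nabla_NY_b,Y_d)$ is skew-symmetric, and by \eqref{tor} it is a multiple of $\la b,d\ra$. Hence it is zero.

Write $\Lambda_a=\Lambda_{V_a}=T(V_a,\cdot)$. It preserves $\mathcal V$. For $b,d\in\fp$ and $c\in\fq_-$, formulas \eqref{tor} give
\begin{gather*}
T(V_a,N,Y_b)=\psi'\la a,b\ra,\qquad T(V_a,N,W_c)=T(V_a,Y_b,W_c)=0,\\
T(V_a,Y_b,Y_d)=\frac{T(V_a,W_b,W_d)+xT(V_a,W_b,V_d)}{1-x^2}=\la a,[b,d]\ra .
\end{gather*}
Thus $\Lambda_a$ preserves $E$. Its restriction to $E$ is $\rho_*a$ for $a\in\fl$, is $\psi'a$ for $a\in\fp$, and is zero for $a\in\fq_+$. By \eqref{nom}, all curvature operators preserve $E$, we have $R(\cdot,V_a)|_E=0$ on $E$-directions for $a\in\fq_+$, and
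\begin{equation}\label{curv}
R(N,V_a)|_E=\psi''a,\qquad R(V_b,V_a)|_E=(\psi'^2-1)[b,a]\qquad(a,b\in\fp).
\end{equation}
Here we use that $R(W_b,\cdot)=0$, which gives $R(Y_b,\cdot)=\cot\psi\,R(V_b,\cdot)$.

In the sum $Ric(X,Y)=g(R(e_i,X)Y,e_i)$ the terms with $e_i\in\mathcal V\oplus\mathcal Q$ vanish by Lemma~\ref{par}~c). So, summing over an orthonormal basis $b$ of $\fp$,
\begin{equation}\label{ric}
Ric(X,Y)=g(R(N,X)Y,N)+\cot\psi\sum_bg(R(V_b,X)Y,Y_b).
\end{equation}
Further, $\nabla_N\grad f=f''N$, $\nabla_{V_a}\grad f=f'\Lambda_aN$ and $\nabla_{W_b}\grad f=0$.

It follows that $S=Ric+\nabla df$ satisfies $S(X,Y)=0$ whenever $Y\perp E$, or $X=W_b$, or $X=V_a$ with $a\in\fq_+$. For $a\in\fl$ we have $V_a=-W_a$ along $\gamma$. For $a,c\in\fp$ we have $\la ace,e\ra=-\la a,c\ra$ and $\sum_b\la[b,a]ce,be\ra=-(m-1)\la a,c\ra$. Hence \eqref{curv} and \eqref{ric} give $S(N,Y_c)=S(V_a,N)=0$ and
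\begin{align*}
S(N,N)&=f''-m\psi''\cot\psi,\\
S(V_a,Y_c)&=\big(-\psi''+(m-1)(1-\psi'^2)\cot\psi+f'\psi'\big)\la a,c\ra .
\end{align*}
These are all the components of $S$.
\end{proof}

\section{Solutions of the reduced system}

We regard \eqref{sys} as a system for $\psi$ and $f'$. A solution is \emph{regular} if $\psi$ and $f'$ extend to smooth odd functions near $t=0$ and $\psi'(0)=1$.

\subsection{Regular solutions}

\begin{lemma}\label{ivp}
For each $\kappa\in\R$ there is exactly one regular solution with $\psi=t-\frac\kappa6t^3+O(t^5)$. It depends smoothly on $\kappa$ and satisfies $f''(0)=-m\kappa$.
\end{lemma}

\begin{proof}
Near $t=0$ use $y=1-x$ as independent variable, and put
\[
\sigma=\sin^2\psi=y(2-y),\qquad A=\frac{1-\psi'^2}{\sigma},\qquad F=\frac{f'\psi'}{\sin\psi}.
\]
For a regular solution, $A$ and $F$ are smooth in $y$ and $A(0)=\kappa$. Conversely, smooth $A,F$ determine odd functions $\psi,f'$ through $\psi'=\sqrt{1-\sigma A}$, $\psi(0)=0$. The system \eqref{sys} becomes
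\[
\sigma A_y=-2(F+mxA),\qquad
\sigma F_y=(m-1)x(F+mxA)+\sigma F\,\frac{F+(m-1)xA}{1-\sigma A}.
\]
For $Z=(A,F)$ it has the form $yZ_y=JZ+y\Psi(y,Z)$, where $\Psi$ is analytic and $JZ=(F+mA)(-1,\frac{m-1}2)$. Necessarily $JZ(0)=0$, that is, $F(0)=-m\kappa$.

The Briot--Bouquet theorem states that such a system has an analytic solution with prescribed $Z(0)\in\ker J$, depending analytically on $Z(0)$, provided that no eigenvalue of $J$ is a positive integer. Here the eigenvalues are $0$ and $-\frac{m+1}2$. In a norm for which the eigenvectors are orthonormal, the difference of two solutions satisfies $\frac d{dy}|Z-\tilde Z|^2\le C|Z-\tilde Z|^2$. This gives uniqueness.
\end{proof}

For the global analysis define $r$ and $u$ by
\[
\tanh r=\cos\psi,\qquad u=m\psi'\cot\psi-f' .
\]
Then $\sinh r=\cot\psi$ and $r'=-\psi'/\sin\psi$, and \eqref{sys} is equivalent to
\begin{equation}\label{osc}
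r''+ur'+(m-1)\sinh r\cosh r=0,\qquad u'=-mr'^2 .
\end{equation}
This system has the first integral
\begin{equation}\label{mu}
\mu=mr'^2+m(m-1)\sinh^2r-u^2 .
\end{equation}
In the old variables, $\mu=m\psi'^2+m(m-1)(1-\psi'^2)\cot^2\psi+2mf'\psi'\cot\psi-f'^2$. Letting $t\to0$ we find
\begin{equation}\label{muk}
\mu=m(1-n\kappa)=m+nf''(0).
\end{equation}
From now on we label regular solutions by $\mu\in\R$. The value $\mu=m$ gives $\psi=t$, $f'=0$.

Along a regular solution, $r$ and $u$ tend to $+\infty$ as $t\to0$. The pair $(r,r')$ never vanishes, because $r=r'=0$ is invariant under \eqref{osc}. So the zeros of $r'$ are simple and $u$ is strictly decreasing. Write
\[
(r,-r')=\varrho(\cos\Theta,\sin\Theta),
\]
with $\varrho>0$, $\Theta$ continuous and $0<\Theta<\frac\pi2$ for small $t$. Then
\begin{equation}\label{angle}
\Theta'=\sin^2\Theta+q\cos^2\Theta-u\sin\Theta\cos\Theta,\qquad q=(m-1)\frac{\sinh r\cosh r}r\ge1 .
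\end{equation}
In particular $\Theta$ crosses multiples of $\frac\pi2$ only upwards, and the zeros of $r$ and $r'$ alternate.

\begin{lemma}\label{glob}
If $\mu\le0$, the regular solution exists for all $t>0$, has $u>0$, and $(r,r',u)\to(0,0,\sqrt{-\mu})$ as $t\to\infty$. If $\mu>0$, then $u$ has a unique zero $t_\mu$, which depends continuously on $\mu$.
\end{lemma}

\begin{proof}
Away from $t=0$, and as long as $u\ge0$, the decreasing function $u$ is bounded. By \eqref{mu} so are $r$ and $r'$, and the solution continues. Suppose $u>0$ for all $t$. The limit set of the trajectory is invariant and $u$ is constant on it, so $r'=0$ and then $r=0$ on it. Thus $\mu=-u(\infty)^2\le0$. On the other hand, at a zero of $u$ formula \eqref{mu} gives $\mu>0$. Continuity of $t_\mu$ follows from the strict monotonicity of $u$.
\end{proof}

\subsection{The solutions which close up}
For $\mu>0$ let $\vartheta(\mu)$ be the value of $\Theta$ at $t_\mu$. It is a continuous function of $\mu$.

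\begin{prop}\label{key}
For each integer $j\ge1$ there is exactly one $\mu_j>0$ with $\vartheta(\mu_j)=\frac{j\pi}2$. We have $m=\mu_1>\mu_2>\cdots$, $\mu_j\to0$ and $t_{\mu_j}\to\infty$.
\end{prop}

\begin{proof}
\emph{Existence.} For $\mu=m$ we have $u=m\cot t$ and $\sinh r=\cot t$, so $\vartheta(m)=\frac\pi2$. For $\mu=0$ we have $u>0$ and $u\to0$, so $\Theta\to\infty$ by \eqref{angle}. By continuous dependence on $\mu$, and because $\Theta$ cannot recross a multiple of $\frac\pi2$, we get $t_\mu\to\infty$ and $\vartheta(\mu)\to\infty$ as $\mu\downarrow0$. The intermediate value theorem gives a decreasing sequence $\mu_j$. It tends to zero since $\vartheta$ is bounded on compact subsets of $(0,m]$.

\emph{Uniqueness.} Suppose $0<\mu<\tilde\mu$ and $\vartheta(\mu)=\vartheta(\tilde\mu)=\frac{j\pi}2$. We mark the second solution with tildes, and consider each solution only up to the zero of its $u$. The zeros of $r'$ divide both into the same number of arcs. On the $i$-th arc, $s=(-1)^ir$ is increasing, and we use it as parameter. The first arc starts at $s=-\infty$. Each arc ends at a turning point $s>0$, except that for odd $j$ the last arc ends at $s=0$. Put $p=|r'|$. By \eqref{osc},
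\begin{equation}\label{arc}
\frac{du}{ds}=-mp,\qquad \frac{d(p^2)}{ds}=-2up-2(m-1)\sinh s\cosh s .
\end{equation}
We compare the $i$-th arcs at equal values of $s$, using $U=u-\tilde u$ and $P=\tilde p^2-p^2$. Then
\begin{equation}\label{comp}
\frac{dU}{ds}=m(\tilde p-p),\qquad \frac{dP}{ds}=2(up-\tilde u\tilde p).
\end{equation}

On the first arc, $p^2=\cosh^2r-A$ and $u=m\cot\psi+O(\psi)$. Hence $P\to\kappa-\tilde\kappa>0$ and $U\to0$ as $s\to-\infty$. By \eqref{comp}, both $P$ and $U$ are positive near the start of this arc.

Assume that $P$ and $U$ are positive near the start of the $i$-th arc of the first solution. While $P>0$, the function $U$ increases. At a first zero of $P$ with $p>0$ we would have $dP/ds=2pU>0$, which is impossible. So $P$ and $U$ stay positive as long as $p>0$. In particular the second solution does not turn before the first one.

Suppose the two arcs end at turning points $a\le\tilde a$. If $a=\tilde a$, then \eqref{arc} shows that $p/\tilde p\to1$ as $s\uparrow a$. Since $U(a)>0$, \eqref{comp} gives $dP/ds>0$ near $a$. This contradicts $P>0$ and $P(a)=0$. Hence $a<\tilde a$.

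If there is a next arc, the first solution starts it at $s=-a$ with $p=0$. The second starts it at $-\tilde a$ and passes through $-a$ with $\tilde p>0$, and $\tilde u$ has decreased in the meantime. So $P$ and $U$ are positive at $s=-a$.

By induction, $U>0$ at the end of the last arc of the first solution. But there $u=0$ and $\tilde u\ge0$, a contradiction.
\end{proof}

The system \eqref{osc} is invariant under $(t,u)\mapsto(-t,-u)$ and under $r\mapsto-r$. At $t_{\mu_j}$ we have $u=0$, together with $r=0$ for odd $j$ and $r'=0$ for even $j$. Therefore the solution with $\mu=\mu_j$ extends to $(0,\ell_j)$, where $\ell_j=2t_{\mu_j}$, and satisfies
\begin{equation}\label{refl}
x(\ell_j-t)=(-1)^jx(t),\qquad f(\ell_j-t)=f(t).
\end{equation}

\section{Compact solitons}

\subsection{Proof of Theorem~\ref{bundles} and Corollary~\ref{groups}}
The bundle $G\times_KS^n$ is obtained from $G/L\times(0,\ell_j)$ by attaching a copy of $G/K$ at each end. Let $j$ be even. By Proposition~\ref{ode}, Lemma~\ref{smooth} and \eqref{refl}, the solution with $\mu=\mu_j$ defines a smooth soliton on it. Since $\mu_j<m$, we have $f''(0)\ne0$ by \eqref{muk}.

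Identify the intervals $(0,\ell_j)$ by diffeomorphisms which are translations near the ends. By Lemma~\ref{smooth}, any two of the torsion forms then differ by the differential of a globally defined 2-form. So they are cohomologous.

Evaluate \eqref{lambda} on the zero section, where $df=0$ and $\Delta f=nf''(0)$. By \eqref{muk},
\begin{equation}\label{lj}
\lambda_j=c_0-m+\mu_j,
\end{equation}
where $c_0$ is the value of $\frac16\|T\|^2$ there. It is independent of $j$ by Lemma~\ref{smooth}. So $\lambda_j$ is strictly decreasing. The limit is positive, because $\|T\|^2\ge\|C_+\|^2>0$ everywhere by \eqref{tor}.

The diameter is at least $\ell_j$, which tends to infinity. For some $\varepsilon>0$, the structures on $\{t\le2\varepsilon\}$ with $\mu\in[0,m]$ form a compact smooth family. On $[\varepsilon,\ell_j-\varepsilon]$ we have $|u|\le u(\varepsilon)$. By \eqref{mu} and \eqref{osc}, the function $r$ and each of its derivatives are bounded there uniformly in $j$. So $|x|\le1-c$ for some $c>0$, and the derivatives of $x$ are uniformly bounded. Thus the metric is uniformly equivalent to a fixed product metric on $G/L\times\R$, and the derivatives of $g$ and $T$ are uniformly bounded. This gives the bounds on curvature, torsion and injectivity radius.

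For Corollary~\ref{groups}, choose a non-trivial homomorphism $Spin(3)\to H$. Take $G_+=H$, take $G_-=Spin(3)$ with the induced metric, and let $K$ be the graph. Then $G\times_KS^3\cong H\times S^3$. \qed

\subsection{Proof of Theorem~\ref{main}: existence}
Take $G_\pm=Spin(n)$ and let $K$ be the diagonal. Then $\fq_\pm=0$ and $G\times_KS^n=Spin(n)\times S^n$. This gives $\Sigma_j$ for even $j$.

Let $\gamma(t)\in Spin(n+1)$ be the one-parameter group covering the rotation by the angle $t$ in the plane spanned by $e$ and $e_{n+1}$. The map $(hL,t)\mapsto h\cdot\gamma(t)$ identifies $G/L\times(0,\pi)$ with the union of the principal orbits. The isotropy group at $\gamma(0)$ is $K$. The isotropy group $K'$ at $\gamma(\pi)$ has Lie algebra $\{(a,\tau a)\}$, where $\tau$ is the automorphism of $\so(n)$ equal to $1$ on $\fl$ and $-1$ on $\fp$. Both slice representations are $\R^n$. Using $K'$ in place of $K$ in \eqref{ans} amounts to replacing $x$ by $-x$.

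For odd $j$, identify $(0,\ell_j)$ with $(0,\pi)$ by a diffeomorphism which is a translation near the ends. By \eqref{refl} and Lemma~\ref{smooth}, applied to $K$ and to $K'$, we obtain a smooth soliton $\Sigma_j$ on $Spin(n+1)$. The arguments above for the torsion class, the energy and the uniform bounds apply without change.

The biinvariant metric $-\frac12\operatorname{tr}$ on $Spin(n+1)$ has $g(V_a,W_b)=-\la a,\mathrm{Ad}_{\gamma(t)}b\ra=-\la a,M_{\cos t}b\ra$. So it is $g_1$. A 3-form on the principal part is determined by its contractions with the $V_a$ and $W_b$. Hence $T_1$ is the Cartan form, by Lemma~\ref{par}~a). Its squared norm is $(n+1)n(n-1)$. By \eqref{lj},
\[
\lambda_j\longrightarrow\tfrac16(n+1)n(n-1)-(n-1)=\tfrac16(n-1)(n-2)(n+3).
\]
This proves a) and c).

Let $j\ge2$. Then $\kappa>0$, so $f_j$ is not constant, and by Section~2.2 neither is $Scal^g$. The holonomy of $\nabla$ fixes the $V_a$, so its Lie algebra lies in $\so(E)=\so(n)$. For small $t>0$ we have $\psi''\ne0$. By \eqref{curv} the holonomy algebra contains $\fp$, which generates $\so(n)$. A rotation generator of a single plane acts invertibly on spinors, and no complex structure on $\R^n$ commutes with $\so(n)$ for $n\ge3$. This proves b).

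\subsection{Proof of Theorem~\ref{main}: classification}
Let $n\ge5$ and let $(g,T,f)$ be an invariant soliton on one of the two manifolds $M$. By Theorem~\ref{killing}, the action embeds $\fg=\so(n)\oplus\so(n)$ into $\fs_+\oplus\fs_-$. We have
\[
\dim\fs_\pm\le\dim M=\tfrac12n(n+1)<\dim\fg .
\]
So each of the two projections $\fg\to\fs_\pm$ kills one of the two simple ideals, and they cannot kill the same one. After changing the sign of $T$ if necessary, $\nabla^+V_a=0$ and $\nabla^-W_b=0$.

The inner products $g(V_a,V_c)$ and $g(W_b,W_d)$ are then constant on $M$ and $\mathrm{Ad}$-invariant. So they are multiples of $\la\cdot,\cdot\ra$. At the base point with isotropy $K$ we have $V_a+W_a=0$, so the two multiples agree. We scale $(g,T)$ to make them equal to one.

Let $c(t)$ be a unit speed geodesic leaving the base point orthogonally to its orbit, in a direction fixed by $L$. It meets all orbits orthogonally and first reaches the other singular orbit at some time $\ell$. It identifies the principal part with $G/L\times(0,\ell)$. It stays in a component of the fixed point set of $L$. This component is the circle $\gamma(\R)$ in $Spin(n+1)$, and a great circle of $\{1\}\times S^n$ in $Spin(n)\times S^n$. So the isotropy algebra at $c(\ell)$ is that of $K'$ in the first case and that of $K$ in the second.

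Along $c$, the bilinear form $-g(V_a,W_b)$ is $L$-invariant. If $a$ or $b$ lies in $\fl$, it equals $\la a,b\ra$, because $V_z+W_z=0$ for $z\in\fl$. The representation of $SO(n-1)$ on $\fp=\R^{n-1}$ is absolutely irreducible, so on $\fp$ the form equals $x(t)\la a,b\ra$ for some function $x$. We have $|x|<1$ on $(0,\ell)$, since the isotropy algebra there is $\fl$. Thus $g$ has the form \eqref{ans}. So does $T$, since $V_a\lrcorner T=dV_a$ and $W_b\lrcorner T=-dW_b$ determine it. The function $f$ is invariant. By Proposition~\ref{ode}, $\psi=\arccos x$ and $f$ solve \eqref{sys}.

An element of $K$ sending $e$ to $-e$ reverses $c$ and preserves $\fp$. So $x$ and $f$ are smooth and even at $t=0$. For a unit vector $a\in\fp$, the slice representation gives
\[
2(1-x)=|V_a+W_a|^2=t^2+O(t^4).
\]
Hence the solution is regular. The same argument at $t=\ell$ shows that $\big(\epsilon r(\ell-t),-u(\ell-t)\big)$ is a regular solution, where $\epsilon=-1$ on $Spin(n+1)$ and $\epsilon=1$ on $Spin(n)\times S^n$.

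These two regular solutions have the same first integral $\mu$. By Lemma~\ref{ivp} and \eqref{muk} they coincide. At $t=\ell/2$ we get $u=0$, together with $r=0$ if $\epsilon=-1$ and $r'=0$ if $\epsilon=1$. So $\mu>0$ and $\vartheta(\mu)=\frac{j\pi}2$ for some $j\ge1$ with $(-1)^j=\epsilon$. By Proposition~\ref{key}, $\mu=\mu_j$. The resulting equivariant isometry of the principal parts extends to the closed manifolds, and identifies the soliton with $\Sigma_j$.

Finally, $H^3(M,\R)=\R$, and diffeomorphisms act on it by $\pm1$. The class $[T_j]$ is non-zero, since $\delta_fT_j=0$ and $T_j\ne0$. So a homothety between two of the $\Sigma_j$ has scale factor one. As the $\lambda_j$ are distinct, $j$ is unique. \qed

\subsection{Examples}

\begin{exam}
The group $U(1)\times SU(2)\times SU(2)\times U(1)$, with two equal $SU(2)$ factors, carries the flat $Spin(7)$--structures with closed torsion described in \cite{IP}. Up to scale, the underlying soliton is the product of $\Sigma_1$, for $n=3$, with a flat 2-torus. The products of $\Sigma_3,\Sigma_5,\dots$ with the same torus are solitons in the same torsion class. By Theorem~\ref{main}~b), their connections $\nabla$ preserve no $Spin(7)$--structure.
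\end{exam}

\begin{exam}
For $n=4$ and $n=5$ we get infinitely many solitons in the Cartan class on $Sp(2)$ and $SU(4)$. If $n\ge5$ and the Lie algebra of a compact connected group $H$ contains $\so(n)$, the proof of Corollary~\ref{groups} gives infinitely many solitons on $H\times S^n$.
\end{exam}

\begin{exam}
By Lemma~\ref{glob}, each $\mu\le0$ gives a complete soliton on $G\times_K\R^n$, asymptotic to the cylinder \eqref{ans} with $x=0$. The one with $\mu=0$ is the pointed limit of the compact solitons, based on a singular orbit. It is non-compact, has bounded geometry and has $\lambda>0$.
\end{exam}

\section{Concluding remarks and open problems}

The classification in Theorem~\ref{main} needs modification for small $n$. For $n=3$ the module $\fp$ has a second invariant bilinear form, and the biinvariant metrics on $S^3\times S^3$ with unequal factors are further invariant solitons. For $n=4$ the algebra $\so(4)$ is not simple. We have not classified these two cases.

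The reduction to the single function $\psi$ uses $[\fp,\fp]\subset\fl$ and the irreducibility of $\fp$. For the other transitive actions on spheres, Lemma~\ref{par} still computes the curvature, but the resulting systems are different. It would be interesting to know which of them have compact solutions.

Finally, one may ask whether a sequence as in Theorem~\ref{main}~c) can consist of $Spin(7)$--structures with closed torsion which are invariant under a fixed cohomogeneity one action. By Corollary~\ref{rigid}, if the potentials are not constant then the group cannot be semisimple.

\end{document}
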